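\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\cinf}{C^\infty}
\newcommand{\Lk}{L^{\otimes k}}
\newcommand{\lambdak}{\lambda^{(k)}}
\newcommand{\bZ}{\bar Z}

\begin{document}

\title[Spectral density by commutators]{The spectral density function of an
almost K\"ahler manifold by commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$, and fix
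an almost complex structure $J$ for which $\beta=\omega(\cdot,J\cdot)$ is a
Riemannian metric. Suppose that $X$ carries a hermitian line bundle $L$ with a
hermitian connection $\nabla$ of curvature $-i\omega$. On sections of $\Lk$ we
then have the operators
$$
\Delta_k=\nabla^*\nabla,\qquad \calD_k=\Delta_k-nk .
$$
Guillemin and Uribe found that the bottom of the spectrum of $\calD_k$
separates from the rest as $k$ grows. Ma and Marinescu later deduced this
directly from the Lichnerowicz formula.

\begin{theorem}[\cite{GU}; {\cite[Corollary 1.2]{MM02}}]\label{gap}
There are $c,M>0$ such that, for all large $k$, the spectrum of $\calD_k$ is
contained in $(-M,M)\cup(ck,\infty)$. The number $n_k$ of eigenvalues in
$(-M,M)$, counted with multiplicity, is asymptotic to $(k/2\pi)^n\vol(X)$.
\end{theorem}

Write $\lambdak_j$ for these eigenvalues, $\calH_k$ for the span of their
eigensections, and $\Pi_k$ for the orthogonal projection onto $\calH_k$. Using
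the Toeplitz structures of \cite{BG}, Guillemin and Uribe produced a function
$q\in\cinf(X)$, the \textit{spectral density function}, such that
\begin{equation}\label{symbol}
\norm{\Pi_k(\calD_k-q)\Pi_k}\longrightarrow 0
\end{equation}
and, for every $F\in C(\bbR)$,
\begin{equation}\label{density}
\frac1{n_k}\sum_{j=1}^{n_k}F(\lambdak_j)\longrightarrow
\frac1{\vol(X)}\int_X (F\circ q)\,\frac{\omega^n}{n!}.
\end{equation}
The limit (\ref{density}) sees only the distribution of the values of $q$. It
is (\ref{symbol}) that specifies $q$ point by point.

The purpose of this note is to give a short computation of $q$. We assume only
Theorem \ref{gap}, so the existence of $q$ is proved again along the way. Let
$|\nabla J|^2=\sum_{a,b}|(\nabla_{e_a}J)e_b|^2$, where $e_a$ is an orthonormal
frame and the connection is that of Levi-Civita.

\begin{theorem}\label{mainthm}
The spectral density function is
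$$
q=\frac1{24}|\nabla J|^2 .
$$
That is, this function satisfies (\ref{symbol}) and (\ref{density}), and no
other smooth function satisfies (\ref{symbol}).
\end{theorem}

\begin{corollary}
$(X,J,\omega)$ is K\"ahler exactly when $q$ vanishes everywhere.
\end{corollary}

That $q$ is a universal multiple of $|\nabla J|^2$ was discovered by Borthwick
and Uribe. Their main theorem \cite[Theorem 1.2]{BU} gives the constant as
$-\frac5{24}$, and \textit{with that constant the statement is false}. Indeed
$\calD_k\ge0$ by Lemma \ref{kodaira} below, so (\ref{density}) forces $q\ge0$,
while $-\frac5{24}|\nabla J|^2$ takes negative values whenever $J$ is not
integrable. One sign accounts for the difference. At the end of
\cite[\S3.3]{BU} (arXiv version), second derivatives of the metric are
converted into curvature with the sign reversed, which gives
$-\frac1{12}-\frac18$ in place of $-\frac1{12}+\frac18$. The correct constant
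is due to Ma and Marinescu \cite[Theorems 0.2 and 3.1, Remark 3.2]{MM08}. What
is new here is therefore only the proof.

Borthwick and Uribe construct quasimodes on the circle bundle of $L^*$, which
requires the fourth-order Taylor expansion of a metric in Fermi coordinates.
Ma and Marinescu first establish a near-diagonal expansion of generalized
Bergman kernels, and then find the relevant coefficient by second-order
perturbation theory in normal coordinates. Their method gives much more than
Theorem \ref{mainthm}, and Kordyukov \cite{Ko} has used it to compute $q$ for
an arbitrary metric. Both routes produce Riemannian curvature terms, which
must then be traded for $|\nabla J|^2$.

The proof below uses no Taylor expansions, kernels or quasimodes, and the
curvature of $\beta$ never appears. Since
$\pair{\calD_ks,s}=2\norm{\dbar s}^2$, it is enough to know $\dbar s$ to
\textit{leading} order for $s\in\calH_k$. One commutator shows that the
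components $A_js$ of $\dbar s$ satisfy $(\frac12\calD_k+k)A_js\approx B_js$,
where $B_j$ is the Nijenhuis tensor contracted with two creation operators.
Each creation operator raises $\frac12\calD_k$ by $k$, so
$A_js\approx B_js/3k$, and the norm of $B_js$ is read off from the commutation
relations. This is carried out in \S3 and yields (\ref{symbol}). A trace
argument in \S4 gives (\ref{density}) and uniqueness.

Several ingredients are borrowed. Creation operators are used on a flat model
in \cite{BU,MM08}, and ladder operators between the Landau levels of $X$
itself are studied by Charles \cite{Ch}. The operator $A_j-B_j/3k$ is in the
spirit of the modified $\dbar_b$ of \cite{BG}; a quadratic Nijenhuis
correction of this kind appears, at the level of symbols, in the account of
that construction by Shiffman and Zelditch \cite{SZ}. The argument of \S4
adapts the usual proof that the trace of a star product begins with Liouville
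measure (see \cite{GR}).

\section{Preliminaries}

We take $X$ to be connected. The general case follows by applying Theorems
\ref{gap} and \ref{mainthm} to each component. Throughout, $k$ is large,
$\norm{\cdot}$ is the $L^2$ norm or the operator norm, and constants are
independent of $k$ and of the sections involved.

Extend $\beta$, $\omega$, $J$ and $\nabla$ complex linearly. On $\Lk$ the
curvature condition reads
\begin{equation}\label{curv}
[\nabla_U,\nabla_V]=\nabla_{[U,V]}-ik\,\omega(U,V).
\end{equation}
Let $Z_1,\dots,Z_n$ be a local unitary frame of type $(1,0)$, so that
$JZ_j=iZ_j$ and $\beta(Z_j,\bZ_l)=\delta_{jl}$. Then
$\omega(Z_j,\bZ_l)=i\delta_{jl}$ and $\omega(Z_j,Z_l)=0$. The annihilation
operators and their formal adjoints, the creation operators, are
$$
A_j=\nabla_{\bZ_j},\qquad A_j^*=-\nabla_{Z_j}-\dv Z_j .
$$
We write $\dbar s$ for the $(0,1)$ part of $\nabla s$, so that
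$|\dbar s|^2=\sum_j|A_js|^2$. The Bochner--Kodaira identity is known to hold
without integrability; see \cite[Lemma 4.2]{Fa}, where it is traced to
Donaldson.

\begin{lemma}\label{kodaira}
Every smooth section satisfies $\pair{\calD_ks,s}=2\norm{\dbar s}^2$. Hence
$\calD_k\ge0$, and locally $\calD_k=2\sum_jA_j^*A_j$.
\end{lemma}

\begin{proof}
Use the pointwise hermitian product to define a 1-form
$\theta(U)=(\nabla_Us,s)$. By (\ref{curv}),
$$
\sum_jd\theta(Z_j,\bZ_j)
=\sum_j\bigl(k|s|^2+|\nabla_{\bZ_j}s|^2-|\nabla_{Z_j}s|^2\bigr)
=nk|s|^2+2|\dbar s|^2-|\nabla s|^2 .
$$
The left side times $\omega^n$ is a constant multiple of the exact form
$d\theta\wedge\omega^{n-1}$, so its integral is zero.
\end{proof}

The failure of integrability is recorded by the functions
$$
N_{jlm}=\beta([\bZ_j,\bZ_l],\bZ_m),\qquad
S_{jlm}=\tfrac12(N_{jlm}+N_{jml}).
$$
Thus the $(1,0)$ part of $[\bZ_j,\bZ_l]$ is $\sum_mN_{jlm}Z_m$. The next lemma
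is standard almost K\"ahler algebra.

\begin{lemma}\label{algebra}
$\sum_{j,l,m}|S_{jlm}|^2=\frac3{32}|\nabla J|^2$.
\end{lemma}

\begin{proof}
The real tensor $T(U,V,W)=\beta((\nabla_UJ)V,W)=(\nabla_U\omega)(V,W)$ is skew
in $V,W$, and its cyclic sum is $d\omega=0$. Differentiating $J\bZ_l=-i\bZ_l$
gives
$$
T(U,\bZ_l,Z_m)=0,\qquad T(U,\bZ_l,\bZ_m)=-2i\,\beta(\nabla_U\bZ_l,\bZ_m).
$$
By the first equation and the cyclic identity, $T$ vanishes unless its three
arguments have the same type. So $|\nabla J|^2=2\sum|T_{jlm}|^2$, where
$T_{jlm}=T(\bZ_j,\bZ_l,\bZ_m)$. By the second equation,
$$
-2iN_{jlm}=T_{jlm}-T_{ljm}=-T_{mjl}.
$$
Hence $|\nabla J|^2=8\sum|N_{jlm}|^2$, and $N$ also has cyclic sum zero, that
is, $N_{jlm}-N_{jml}=-N_{lmj}$. The parallelogram law now gives
$4\sum|S_{jlm}|^2=(4-1)\sum|N_{jlm}|^2$.
\end{proof}

To keep track of errors we give $\nabla$ weight one and $k$ weight two, as in
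the Heisenberg calculus. The symbol $Q_d$ will stand for any finite sum of
operators
$$
k^pf\,\nabla_{V_1}\cdots\nabla_{V_r},\qquad 2p+r\le d,
$$
where $p,r\ge0$ are integers and the smooth functions $f$ and vector fields
$V_1,\dots,V_r$ do not depend on $k$. It may denote a different operator at
each occurrence. Weights add under composition and are preserved by adjoints,
and $[Q_d,f]=Q_{d-1}$.

\begin{lemma}\label{apriori}
For $s\in\calH_k$ with $\norm s=1$, and any $Q_d$ defined on all of $X$,
$$
\norm{\dbar s}\le C,\qquad \norm{Q_ds}\le Ck^{d/2}.
$$
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{kodaira}. For the second, fix finitely
many vector fields $V_\alpha$ that span every tangent space. Let $m_r$ be the
maximum of $\norm{Ps}$ over unit vectors $s\in\calH_k$ and products $P$ of at
most $r$ of the $\nabla_{V_\alpha}$. It suffices to show that $m_r=O(k^{r/2})$.

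For such a $P$, (\ref{curv}) shows that $[\Delta_k,P]$ consists of terms with
at most $r+1$ derivatives, and $k$ times terms with at most $r$ derivatives,
all with coefficients independent of $k$. Also, $\Delta_k$ maps $\calH_k$ to
itself with norm $O(k)$. Therefore
$$
\norm{\nabla Ps}^2=\pair{P\Delta_ks+[\Delta_k,P]s,Ps}
\le C(km_r+m_{r+1})m_r .
$$
So $m_{r+1}^2\le C(km_r+m_{r+1})m_r$, which implies
$m_{r+1}\le Ck^{1/2}m_r$. Since $m_0=1$, we are done.
\end{proof}

\section{The antiholomorphic derivative of a low-lying section}

In this section we fix a local frame $Z_j$, and a smooth real function $\chi$
with compact support in its domain. Operators whose coefficients are supported
in the support of $\chi$ are regarded as operators on $X$. We put
$D=\frac12\calD_k=\sum_lA_l^*A_l$, and abbreviate any sum $\sum_lQ_dA_l$ to
$Q_dA$.

\subsection{Commutators}
From (\ref{curv}) we have
\begin{equation}\label{ccr}
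\begin{gathered}
{[A_j,A_l^*]}=k\delta_{jl}+Q_1,\qquad [A_j^*,A_l^*]=Q_1,\\
{[A_j,A_l]}=-\sum_mN_{jlm}A_m^*+Q_0A+Q_0 .
\end{gathered}
\end{equation}
Define
$$
B_j=\sum_{l,m}S_{jlm}A_l^*A_m^*=\sum_{l,m}N_{jlm}A_l^*A_m^*+Q_1 .
$$
Then (\ref{ccr}) gives
\begin{equation}\label{AD}
[A_j,D]=\sum_l\bigl([A_j,A_l^*]A_l+A_l^*[A_j,A_l]\bigr)
=kA_j-B_j+Q_1A+Q_1 .
\end{equation}
It also gives $[D,A_l^*]=kA_l^*+Q_2$, and hence
\begin{equation}\label{DB}
[D,B_j]=2kB_j+Q_3 .
\end{equation}

\begin{proposition}\label{key}
For $s\in\calH_k$ with $\norm s=1$,
$$
\Bigl\Vert\chi A_js-\frac1{3k}\chi B_js\Bigr\Vert\le Ck^{-1/2}.
$$
\end{proposition}

\begin{proof}
Rewrite (\ref{AD}) and (\ref{DB}) as
\begin{align*}
(D+k)A_j&=B_j+A_jD+Q_1A+Q_1,\\
(D+k)B_j&=3kB_j+B_jD+Q_3 .
\end{align*}
The leading terms cancel in the combination $R=\chi(A_j-B_j/3k)$. Since
$[D,\chi]=Q_1$, and since $R$ and every $Q_1$ have the form $k^{-1}Q_3$, we
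obtain
$$
(D+k)R=k^{-1}Q_3D+k^{-1}Q_3+Q_1A .
$$
Apply this to $s$ and set $w=Rs$. Each $Q_3$ is a sum of products $Q_1Q_2$,
and $Ds$ is an element of $\calH_k$ of norm at most $M$. By Lemma
\ref{apriori}, then, $(D+k)w$ is a finite sum of terms $Q_1v$ with
$\norm v\le C$. Pairing with $w$ and moving each $Q_1$ to the other side gives
$$
\pair{(D+k)w,w}\le CE,\qquad\text{where }E^2=\norm{\nabla w}^2+k\norm w^2 .
$$
On the other hand $D\ge0$, so
$$
E^2=\pair{(2D+(n+1)k)w,w}\le(n+1)\pair{(D+k)w,w}.
$$
Thus $E\le C$, and $\norm w\le Ck^{-1/2}$.
\end{proof}

\subsection{The energy}
From now on we write
$$
h=\frac1{24}|\nabla J|^2 .
$$

\begin{proposition}\label{energy}
$\norm{\Pi_k(\calD_k-h)\Pi_k}=O(k^{-1/2})$.
\end{proposition}

\begin{proof}
Moving annihilation operators to the right with the first relation in
(\ref{ccr}), we find
$$
A_rA_pA_l^*A_m^*
=k^2(\delta_{pl}\delta_{rm}+\delta_{pm}\delta_{rl})+Q_3A+Q_3 .
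$$
As $S_{jlm}$ is symmetric in $l,m$, it follows that
$$
\sum_jB_j^*\chi^2B_j=2k^2\chi^2\sum_{j,l,m}|S_{jlm}|^2+Q_3A+Q_3 .
$$
Let $s\in\calH_k$ be a unit vector. By Lemma \ref{apriori}, both
$\pair{Q_3s,s}$ and $\pair{Q_3A_ls,s}=\pair{A_ls,Q_3^*s}$ are $O(k^{3/2})$,
and $\norm{\chi A_js}\le C$. So Proposition \ref{key} and Lemma \ref{algebra}
give
\begin{align*}
2\norm{\chi\dbar s}^2
&=\frac2{9k^2}\sum_j\norm{\chi B_js}^2+O(k^{-1/2})\\
&=\frac49\cdot\frac3{32}\,\pair{\chi^2|\nabla J|^2s,s}+O(k^{-1/2})
=\pair{\chi^2hs,s}+O(k^{-1/2}).
\end{align*}
Sum this over finitely many cutoffs with $\sum\chi^2=1$. By Lemma
\ref{kodaira} the result is $\pair{(\calD_k-h)s,s}=O(k^{-1/2})$, uniformly in
$s$. This bounds the norm of the self-adjoint operator
$\Pi_k(\calD_k-h)\Pi_k$.
\end{proof}

\section{Spectral density function}

We now know that $h$ satisfies (\ref{symbol}). The remaining assertions follow
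from the fact that $\calH_k$ is evenly spread over $X$.

By Theorem \ref{gap}, every smooth section $u$ satisfies
\begin{equation}\label{gapest}
\norm{(I-\Pi_k)u}\le(ck)^{-1}\norm{\calD_ku}.
\end{equation}
For $g\in\cinf(X)$ we have $\calD_kg=g\calD_k+Q_1$, so (\ref{gapest}) and
Lemma \ref{apriori} give
\begin{equation}\label{mult}
\norm{(I-\Pi_k)g\Pi_k}=O(k^{-1/2}).
\end{equation}
Let $s_1,\dots,s_{n_k}$ be an orthonormal basis of $\calH_k$ with
$\calD_ks_j=\lambdak_js_j$.

\begin{lemma}\label{equi}
The probability measures $\mu_k=n_k^{-1}\sum_j|s_j|^2\,\omega^n/n!$ converge
weakly to $\vol(X)^{-1}\omega^n/n!$.
\end{lemma}

\begin{proof}
Let $f,g\in\cinf(X)$ be real, and define $\xi$ by $\omega(\xi,\cdot)=-df$. The
Kostant--Souriau operator $K=kf-i\nabla_\xi$ is symmetric, because $\dv\xi=0$.
Using (\ref{curv}) we find
$$
[K,g]=-i\,\xi g,\qquad [K,\nabla_V]=-i\nabla_{[\xi,V]} .
$$
Hence $[K,\calD_k]=Q_2$. Since $K$ also has weight two, (\ref{gapest}) and
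Lemma \ref{apriori} give $\norm{(I-\Pi_k)K\Pi_k}=O(1)$. Combining this bound,
(\ref{mult}), and their adjoints, we get
$$
-i\,\Pi_k(\xi g)\Pi_k=\Pi_k[K,g]\Pi_k
=[\Pi_kK\Pi_k,\Pi_kg\Pi_k]+O(k^{-1/2})
$$
in operator norm. Take the trace on $\calH_k$ and divide by $n_k$. The last
commutator drops out, leaving $\int\xi g\,d\mu_k=O(k^{-1/2})$.

So every weak limit point $\mu$ of the $\mu_k$ satisfies $\int\xi g\,d\mu=0$.
Let $g$ be supported in a Darboux chart, and let $f$ agree with a coordinate
function near the support of $g$. We see that all first derivatives of the
distribution $\mu$ vanish in the chart. Thus $\mu$ is locally a constant
multiple of $\omega^n$. As $X$ is connected and $\mu(X)=1$, the stated measure
is the only limit point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Proposition \ref{energy} and (\ref{mult}) show that
$\norm{(\lambdak_j-h)s_j}=O(k^{-1/2})$, uniformly in $j$. For Lipschitz $F$
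this implies
$$
F(\lambdak_j)=\pair{(F\circ h)s_j,s_j}+O(k^{-1/2}).
$$
Averaging over $j$ and applying Lemma \ref{equi}, we obtain (\ref{density})
with $h$ in place of $q$. It extends to continuous $F$ by uniform
approximation on a compact interval containing $[-M,M]$ and $h(X)$.

Finally, let $q$ be any smooth function satisfying (\ref{symbol}), and put
$g=q-h$. By Proposition \ref{energy}, $\norm{\Pi_kg\Pi_k}\to0$, and so
$\norm{g\Pi_k}\to0$ by (\ref{mult}). Since
$\int|g|^2\,d\mu_k\le\norm{g\Pi_k}^2$, Lemma \ref{equi} gives
$\int_X|g|^2\,\omega^n=0$. Therefore $q=h$.
\end{proof}

\end{document}
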